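\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb,amscd}

\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\U}{\mathcal U}
\newcommand{\calL}{\mathcal L}
\newcommand{\wo}{w_\circ}
\newcommand{\wI}{w_\circ^I}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\coker}{coker}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}

\begin{document}

\title{Kostant's problem and the Harish-Chandra projection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\fg$ be a complex semi-simple Lie algebra, and let $\fg_I$ be the
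semi-simple subalgebra attached to a parabolic subgroup $W_I$ of its Weyl
group $W$. K{\aa}hrstr\"om proved that, for $x\in W_I$, Kostant's problem
has the same answer for the simple $\fg_I$-module $L_I(x)$ and the simple
$\fg$-module $L(x\wI\wo)$, where $\wI\in W_I$ and $\wo\in W$ are the longest
elements. We give a short proof, which compares the two problems directly
through the Harish-Chandra projection. It consists of Frobenius reciprocity
and a dimension count, and it applies to suitable singular and non-integral
highest weights as well.
\end{abstract}

\section{Introduction}

Let $\fg$ be a complex semi-simple Lie algebra of finite dimension, with
enveloping algebra $\U(\fg)$, and fix a triangular decomposition
$\fg=\fn^-\oplus\fh\oplus\fn$. If $M$ is a $\fg$-module, then $\fg$ acts by
commutators on the space $\End M$ of all linear endomorphisms of $M$. Write
$\calL(M,M)$ for the sum of the finite dimensional submodules of $\End M$.
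\emph{Kostant's problem} for $M$ asks whether the action map
\[
  \U(\fg)\longrightarrow\calL(M,M)
\]
is surjective. The answer is positive for Verma modules
(see~\cite[6.9]{conze} for the simple ones and~\cite[6.4]{joseph} in
general), but it is negative for some simple highest weight
modules~\cite[9.5]{joseph}. The history of the problem is surveyed
in~\cite{tale}.

This note concerns a reduction to smaller rank. Let $I$ be a set of simple
reflections in the Weyl group $W$ of $\fg$. It determines a subgroup
$W_I\subseteq W$ and a semi-simple subalgebra $\fg_I\subseteq\fg$. We write
$\wo\in W$ and $\wI\in W_I$ for the longest elements. The simple
$\fg$-module of highest weight $w\cdot0$, $w\in W$, is denoted by $L(w)$,
and the simple $\fg_I$-module of highest weight $x\cdot0$, $x\in W_I$, by
$L_I(x)$. We give a new proof of the following theorem of
K{\aa}hrstr\"om~\cite[Theorem~1.1]{kahrstrom}. The case $x=e$ goes back to
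Conze-Berline and Duflo~\cite{conzeduflo} and Gabber and
Joseph~\cite[4.4]{gabberjoseph}, and the case $x\in I$ to
Mazorchuk~\cite[Theorem~1]{twisted}.

\begin{theorem}\label{thm:main}
For every $x\in W_I$, the answer to Kostant's problem is positive for the
$\fg_I$-module $L_I(x)$ if and only if it is positive for the $\fg$-module
$L(x\wI\wo)$.
\end{theorem}

The proof in~\cite{kahrstrom} compares $L_I(x)$ with a quotient of the
dominant Verma module that has the same annihilator, and carries both
modules over to $\fg$ by an equivalence of categories. Its main step is to
solve Kostant's problem for all quotients of the Verma module of highest
weight $\wI\wo\cdot0$. This is done in the derived category of
$\mathcal O$, using twisting, completion and projective functors and tilting
modules. The recent accounts~\cite[4.2]{tale} and~\cite[3.7]{komazorchuk}
refer to that paper, and we know of no other proof of the full statement.
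In type~$A$ and for connected $I$, the `if' part is also a case of a theorem
of Creedon and Mazorchuk on consecutive patterns~\cite[Theorem~A]{cuspidal},
which is proved using projective functors and Serre subquotients of
$\mathcal O$.

None of these tools is needed below, and no case of Kostant's problem is
assumed. We test the action map of $L(x\wI\wo)$ against a finite dimensional
$\fg$-module $V$, and that of $L_I(x)$ against the invariants of $V$ under
the centre of the Levi subalgebra. Frobenius reciprocity identifies the
targets of the two resulting maps. The Harish-Chandra projection gives a
compatible map between their sources, and this map \emph{does not depend on
$x$}. We may therefore examine it at $x=\wI$, where both simple modules are
Verma modules. There Duflo's theorem on annihilators shows that it is
injective, and Kostant's multiplicity formula shows that it is bijective.
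So the two maps have isomorphic cokernels for every $x$.

Section~\ref{sec:notation} recalls these two classical theorems, and
Sections~\ref{sec:induction} and~\ref{sec:proof} contain the proof. In
Section~\ref{sec:other}, which is not needed for Theorem~\ref{thm:main}, we
extend the result to other highest weights.

\section{Notation and preliminaries}\label{sec:notation}

Put $\fh_I=\fh\cap\fg_I$, and let $\fz\subseteq\fh$ be the common kernel of
the roots of $\fg_I$. Then $\fl=\fg_I\oplus\fz$ is the Levi factor of the
parabolic subalgebra $\fp=\fl+\fn$. With $\fu$ the nilradical of $\fp$ and
$\fu^-$ its opposite, we have
\[
  \fh=\fh_I\oplus\fz,\qquad \fp=\fl\oplus\fu,\qquad \fg=\fu^-\oplus\fp.
\]
As usual $w\cdot\lambda=w(\lambda+\rho)-\rho$, where $2\rho$ is the sum of
the positive roots. We write $X_\lambda$ for the $\lambda$-weight space of
a module $X$, and $X^{\mathfrak a}$ for the subspace annihilated by a
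subalgebra $\mathfrak a$. If $V$ is a $\fg$-module, then $V^\fz$ is a
$\fg_I$-module. Enveloping algebras, their quotients and spaces of linear
endomorphisms are regarded as modules under the adjoint action.

Let $\fm$ be the annihilator of the trivial module in the centre of
$\U(\fg)$, and put $A=\U(\fg)/\U(\fg)\fm$. By Harish-Chandra's theorem, a
highest weight module is an $A$-module precisely when its highest weight
lies in $W\cdot0$. Recall also that $L(\wo)$ is a Verma module. We use the
following two theorems.
\begin{itemize}
\item[(D)] (Duflo; see~\cite[8.4.3]{dixmier}.) The annihilator of a Verma
  module is generated by its intersection with the centre of $\U(\fg)$.
  In particular, $A$ acts faithfully on $L(\wo)$.
\item[(K)] (Kostant~\cite{kostant}; see~\cite[8.2, 8.3]{dixmier}.) For each
  finite dimensional $\fg$-module $V$ we have
  $\dim\Hom_\fg(V,A)=\dim V^\fh$. This remains true when $\fm$ is replaced
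  by any maximal ideal of the centre.
\end{itemize}

For an $A$-module $N$, let $Q(N)$ be the cokernel of $A\to\calL(N,N)$, so
that Kostant's problem asks whether $Q(N)=0$. For finite dimensional $V$,
the action induces a map
\[
  a_V\colon\Hom_\fg(V,A)\longrightarrow
  \Hom_\fg(V,\End N)=\Hom_\fg\bigl(V,\calL(N,N)\bigr).
\]
Locally finite $\fg$-modules are semi-simple, and therefore
\begin{equation}\label{eq:coker}
  \coker a_V\cong\Hom_\fg\bigl(V,Q(N)\bigr).
\end{equation}
All of this applies to $\fg_I$ too, for which we write $A_I$, $Q_I$ and
$a^I$.

\section{Parabolic induction}\label{sec:induction}

Let $\xi=(\wo\cdot0)|_\fz$. We make any $\fg_I$-module $M$ into a
$\fp$-module, with $\fz$ acting through $\xi$ and $\fu M=0$, and put
$\Ind M=\U(\fg)\otimes_{\U(\fp)}M$. By the PBW theorem,
\[
  \Ind M\cong\U(\fu^-)\otimes M
  \qquad\text{and}\qquad
  \Ind M=M\oplus\fu^-\Ind M
\]
as $\fl$-modules. Let $\pi\colon\Ind M\to M$ be the projection onto the
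first summand.

The first lemma is known (see~\cite[Proposition~11]{twisted}), and we
include a direct proof.

\begin{lemma}\label{lem:simple}
For $x\in W_I$ we have $\Ind L_I(x)\cong L(x\wI\wo)$.
\end{lemma}

\begin{proof}
Put $M=L_I(x)$. The weight $\wo\cdot0=-2\rho$ restricts to $\wI\cdot0$ on
$\fh_I$. The dot action of $W_I$ commutes with restriction to $\fh_I$ and
does not change restrictions to $\fz$. Hence $x\wI\wo\cdot0$ restricts to
$x\cdot0$ on $\fh_I$ and to $\xi$ on $\fz$, so $\Ind M$ is a highest weight
module of highest weight $x\wI\wo\cdot0$.

To see that it is simple, let $z\in\fz$ be the element on which the simple
roots not belonging to $\fg_I$ take the value $1$. It acts on $M$ by
$\xi(z)$, and its eigenvalues on $\ker\pi$ are smaller. A non-zero submodule
of $\Ind M$ contains a weight vector $v\neq0$ with $\fn v=0$, and the weight
of $v$ is $w\cdot0$ for some $w\in W$. Since
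$w\cdot0-\wo\cdot0=w\rho+\rho$ is a sum of positive roots, we have
$(w\cdot0)(z)\geq\xi(z)$. Thus $v\in M$. As $M$ is simple, $v$ generates
$\Ind M$.
\end{proof}

Let $V$ be a finite dimensional $\fg$-module. Cutting endomorphisms of
$\Ind M$ down to the summand $M$ defines a map
\begin{gather*}
  c_V\colon\Hom_\fg\bigl(V,\End(\Ind M)\bigr)\longrightarrow
  \Hom_{\fg_I}(V^\fz,\End M),\\
  c_V(\varphi)(v)=\pi\circ\varphi(v)|_M.
\end{gather*}
For $I=\emptyset$ this is the familiar `expectation value' of an
intertwining operator, see~\cite[Proposition~2.2]{etingofschiffmann}. For
$M=L_I(x)$ the two spaces are shown to be isomorphic
in~\cite[Proposition~4.1]{kahrstrom}, by way of an equivalence of
categories. We argue directly.

\begin{lemma}\label{lem:frobenius}
If $M$ is a highest weight $\fg_I$-module and $N=\Ind M$ is simple, then
$c_V$ is bijective.
\end{lemma}

\begin{proof}
Consider the coinduced $\fp$-module $C=\Hom_{\U(\fl)}(\U(\fp),M)$, with
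action $(bf)(a)=f(ab)$, and the $\fp$-homomorphism
\[
  j\colon N\to C,\qquad j(n)(a)=\pi(an).
\]
We claim that $j$ maps $N$ isomorphically onto the sum of the $\fh$-weight
spaces of $C$. If $j(n)=0$, then $\U(\fg)n=\U(\fu^-)\U(\fp)n$ is contained
in $\ker\pi$, so $n=0$ because $N$ is simple. Next, an element of $C$ is
given by an arbitrary linear map $\U(\fu)\to M$, and for $\lambda\in\fh^*$
we have
\[
  N_\lambda\cong\bigoplus_\beta\U(\fu^-)_{-\beta}\otimes M_{\lambda+\beta},
  \qquad
  C_\lambda\cong\prod_\beta
     \Hom_{\mathbb C}\bigl(\U(\fu)_\beta,M_{\lambda+\beta}\bigr).
\]
The first space is finite dimensional, and
$\dim\U(\fu^-)_{-\beta}=\dim\U(\fu)_\beta$. Hence
$\dim N_\lambda=\dim C_\lambda$, which proves the claim.

We now have
\begin{align*}
  \Hom_\fg(V,\End N)
  &\cong\Hom_\fg\bigl(N,\Hom_{\mathbb C}(V,N)\bigr)\\
  &\cong\Hom_\fp(V\otimes M,N)\\
  &\cong\Hom_\fp(V\otimes M,C)\\
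  &\cong\Hom_\fl(V\otimes M,M)\\
  &\cong\Hom_{\fg_I}(V^\fz,\End M).
\end{align*}
The second and fourth isomorphisms are Frobenius reciprocity for $N$ and
for $C$. The third follows from the claim, as $V\otimes M$ is a weight
module. The last holds because $\fz$ acts on both copies of $M$ through
$\xi$, so that only $V^\fz$ contributes. The image of $\varphi$ in
$\Hom_\fl(V\otimes M,M)$ is $v\otimes m\mapsto\pi(\varphi(v)m)$, so the
composite is $c_V$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first construct the counterpart of $c_V$ for enveloping algebras. The
PBW theorem gives a decomposition of $\fl$-modules
\[
  \U(\fg)=\U(\fl)\oplus\bigl(\fu^-\U(\fg)+\U(\fg)\fu\bigr).
\]
The projection onto $\U(\fl)=\U(\fg_I)\otimes\U(\fz)$ is the relative
Harish-Chandra projection (see for example~\cite[Section~2]{protsak}).
Following it by evaluation of $\U(\fz)$ at $\xi$, we obtain a homomorphism
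of $\fg_I$-modules $\gamma\colon\U(\fg)\to\U(\fg_I)$. For every
$\fg_I$-module $M$ we have
\begin{equation}\label{eq:gamma}
  \pi(um)=\gamma(u)m\qquad\text{for $u\in\U(\fg)$ and $m\in M\subseteq\Ind M$},
\end{equation}
since $\fu$ annihilates $M$ and $\pi$ annihilates $\fu^-\Ind M$.

In particular, if $u$ annihilates $\Ind L_I(\wI)\cong L(\wo)$, then
$\gamma(u)$ annihilates $L_I(\wI)$. By (D) for $\fg_I$, the map $\gamma$
therefore descends to a map $A\to A_I$. For $\varphi\in\Hom_\fg(V,A)$ put
$\gamma_V(\varphi)=\gamma\circ\varphi|_{V^\fz}$. By~\eqref{eq:gamma}, the
square
\begin{equation}\label{eq:square}
\begin{CD}
  \Hom_\fg(V,A) @>{\gamma_V}>> \Hom_{\fg_I}(V^\fz,A_I)\\
  @V{a_V}VV @VV{a^I_{V^\fz}}V\\
  \Hom_\fg\bigl(V,\End(\Ind M)\bigr) @>{c_V}>> \Hom_{\fg_I}(V^\fz,\End M)
\end{CD}
\end{equation}
commutes for each $M=L_I(x)$, $x\in W_I$. Its bottom arrow is bijective by
Lemmas~\ref{lem:simple} and~\ref{lem:frobenius}, and its top arrow is the
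same for all $x$.

The next proof is a relative version of the classical dimension count that
solves Kostant's problem for Verma modules (see~\cite[2.3]{tale}).

\begin{proposition}\label{prop:gamma}
The map $\gamma_V$ is bijective for each finite dimensional
$\fg$-module~$V$.
\end{proposition}

\begin{proof}
Take $M=L_I(\wI)$ in~\eqref{eq:square}. Then $\Ind M\cong L(\wo)$, so $a_V$
is injective by (D). As $c_V$ is injective, so is $\gamma_V$. By (K) for
$\fg$ and for $\fg_I$, the source and the target of $\gamma_V$ have
dimensions $\dim V^\fh$ and $\dim(V^\fz)^{\fh_I}$. These are equal, since
$\fh=\fh_I\oplus\fz$.
\end{proof}

We also need to know that there are enough modules of the form $V^\fz$.
This standard fact is used in~\cite[Corollary~4.2]{kahrstrom} for the same
purpose.

\begin{lemma}\label{lem:enough}
Let $E$ be a simple finite dimensional $\fg_I$-module whose highest weight
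$\mu$ lies in the root lattice of $\fg_I$. Then $E$ is isomorphic to a
direct summand of $V^\fz$ for some finite dimensional $\fg$-module $V$.
\end{lemma}

\begin{proof}
Regard $\mu$ as an element of the root lattice of $\fg$, so that
$\mu|_\fz=0$. Let $V$ be the simple finite dimensional $\fg$-module with
highest weight in $W\mu$. Then $0\neq V_\mu\subseteq V^\fz$, and no weight
of $V$ is longer than $\mu$. If $\alpha$ is a positive root of $\fg_I$, then
$(\mu,\alpha)\geq0$, so $\mu+\alpha$ is longer than $\mu$ and
$V_{\mu+\alpha}=0$. Hence a non-zero vector of $V_\mu$ generates a copy of
$E$ in the semi-simple $\fg_I$-module $V^\fz$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $M=L_I(x)$ and $N=\Ind M\cong L(x\wI\wo)$. Both horizontal arrows
in~\eqref{eq:square} are bijective, so the vertical arrows have isomorphic
cokernels. By~\eqref{eq:coker}, this means that
\begin{equation}\label{eq:defect}
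  \Hom_\fg\bigl(V,Q(N)\bigr)\cong\Hom_{\fg_I}\bigl(V^\fz,Q_I(M)\bigr)
\end{equation}
for each finite dimensional $\fg$-module $V$. If $Q_I(M)=0$, it follows that
the locally finite module $Q(N)$ is zero.

Suppose that $Q_I(M)\neq0$, and choose a simple submodule $E$ of it. Every
weight of $\End M$ is a difference of two weights of $M$, so the weights of
$E$ lie in the root lattice of $\fg_I$. For the module $V$ given by
Lemma~\ref{lem:enough}, the right hand side of~\eqref{eq:defect} is
non-zero. Hence $Q(N)\neq0$.
\end{proof}

\section{Kostant's problem for other highest weights}\label{sec:other}

The particular highest weights in Theorem~\ref{thm:main} mattered only
through Lemma~\ref{lem:simple}. The argument thus gives the following more
general statement.

\begin{proposition}
Let $\lambda\in\fh^*$, and assume that
$\langle\lambda+\rho,\alpha^\vee\rangle\notin\mathbb Z_{>0}$ for all roots
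$\alpha$ of $\fu$. Let $N$ be the simple $\fg$-module of highest weight
$\lambda$, and $M$ the simple $\fg_I$-module of highest weight
$\lambda|_{\fh_I}$. Then~\eqref{eq:defect} holds, and Kostant's problem has
the same answer for $M$ and $N$.
\end{proposition}

\begin{proof}
Define $\Ind$ and $\gamma$ using $\xi=\lambda|_\fz$, and define $A$ and
$A_I$ using the central characters of $N$ and $M$. For
$\mu\in W_I\cdot\lambda$, let $M^\mu$ be the simple $\fg_I$-module of
highest weight $\mu|_{\fh_I}$. Then $\Ind M^\mu$ has highest weight $\mu$,
and we claim that it is simple.

Let $v\neq0$ be a vector in $\Ind M^\mu$ of weight $\nu$ with $\fn v=0$. By
the BGG theorem~\cite[5.1]{humphreys}, one can pass from $\mu$ to $\nu$ by
steps $\eta\mapsto s_\alpha\cdot\eta$, where $\alpha$ is a positive root and
$\langle\eta+\rho,\alpha^\vee\rangle\in\mathbb Z_{>0}$. As $W_I$ permutes
the roots of $\fu$, our assumption on $\lambda$ holds throughout
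$W_I\cdot\lambda$. By induction, each step therefore uses a root of $\fg_I$.
Thus $\nu|_\fz=\xi$, so $v$ lies in $M^\mu$ and generates $\Ind M^\mu$. This
proves the claim. In particular, $\Ind M\cong N$.

If $\mu$ is minimal in $W_I\cdot\lambda$, then $M^\mu$ is a Verma module,
and hence so is $\Ind M^\mu$. With these two modules in place of $L_I(\wI)$
and $L(\wo)$, Section~\ref{sec:proof} applies without further change.
\end{proof}

\end{document}
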